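\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\coco}{coco}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Qurves have finite quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Le Bruyn \cite{LBqurves} attached to a \emph{qurve} $A$ (a finitely generated formally smooth algebra) a possibly infinite quiver which, in characteristic zero, governs the \'etale local structure of all representation schemes $\rep_n A$. We prove that this quiver is always finite. Equivalently, the component semigroup of $A$ is finitely generated, which answers a question raised in \cite{LBone}. We also remove the restriction on the characteristic. Thus, over any algebraically closed field, $A$ has the same $GL_n$-\'etale local models, for all $n$, as one algebra Morita equivalent to the path algebra of a finite quiver. It follows that $A$ has finitely many rigid simple representations, that the number of components of $\rep_n A$ is eventually quasi-polynomial in $n$, and that a residually finite dimensional qurve embeds in a matrix algebra over non-commutative power series. An appendix deals with arbitrary base fields.
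\end{abstract}

\section{Qurves and their components}

Except in the appendix, $\ell$ is an algebraically closed field of any characteristic. Algebras are associative and unital, and unadorned $\otimes$, $\Hom$ and $\End$ are taken over $\ell$. A \emph{module} is a left module of finite dimension over $\ell$, whereas bimodules may have any dimension. The operator by which $a$ acts on a module $M$ is written $a_M$.

For an algebra $A$ let $\Omega^1A$ be the kernel of the multiplication $A\otimes A\to A$, with the outer bimodule structure, and put $da=a\otimes 1-1\otimes a$. Derivations $\xi$ from $A$ to a bimodule $P$ correspond bijectively to bimodule maps
\[
\tilde\xi:\Omega^1A\to P,\qquad \tilde\xi\Big(\sum b\otimes c\Big)=\sum \xi(b)c .
\]
If $T:N\to M$ is a linear map between modules and $\eta=\sum b\otimes c$, we write
\[
\eta[T]=\sum b_M\,T\,c_N .
\]
The map $\eta\mapsto\eta[T]$ is a bimodule map to $\Hom(N,M)$, and $(da)[T]=a_MT-Ta_N$.

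\begin{definition}
A \emph{qurve} is a finitely generated algebra $A$ for which the bimodule $\Omega^1A$ is projective. By \cite{CQ} it amounts to the same to ask that algebra maps out of $A$ lift modulo nilpotent ideals.
\end{definition}

Let $A$ be a qurve. Then $\Omega^1A$ is generated by the differentials of the finitely many generators of $A$. The lifting property shows that the scheme $\rep_nA$ of $n$-dimensional representations is smooth. Its tangent space at $M$ is $\Der(A,\End M)$. We label its connected (hence irreducible) components $\rep_\alpha A$, put $|\alpha|=n$, and write $[M]=\alpha$ if $M\in\rep_\alpha A$. Direct sums turn the labels, for all $n\geq 0$, into Morrison's \emph{component semigroup} $\comp(A)$, see \cite{Morrison}. By scaling an extension class to zero one finds
\begin{equation}\label{additive}
[M]=[S]+[M/S]\qquad\text{for every submodule }S\subset M .
\end{equation}
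Let $\Sigma_A$ be the set of non-zero elements of $\comp(A)$ which are not the sum of two non-zero elements. It generates $\comp(A)$, by induction on $|\alpha|$, and it is contained in every generating set. By (\ref{additive}), $\alpha\in\Sigma_A$ precisely when all modules in $\rep_\alpha A$ are simple.

The following was obtained in characteristic zero in \cite[\S 5--6]{LBqurves}.

\begin{lemma}\label{euler}
For a qurve $A$, the number $\dim\Hom_A(M,N)-\dim\Ext^1_A(M,N)$ depends only on $\alpha=[M]$ and $\beta=[N]$. It defines a bi-additive form $\chi_A(\alpha,\beta)$, and $\dim\rep_\alpha A=|\alpha|^2-\chi_A(\alpha,\alpha)$.
\end{lemma}

\begin{proof}
If $P$ is a summand of a free bimodule of rank $q$, then $\Hom_{A\text{-}A}(P,\Hom(M,N))$ is the image of an idempotent operator on $\Hom(M,N)^q$ which depends regularly on $(M,N)$. These spaces therefore form a vector bundle. Apply this to $P=\Omega^1A$ and use the exact sequence
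\[
0\to\Hom_A(M,N)\to\Hom(M,N)\to\Der(A,\Hom(M,N))\to\Ext^1_A(M,N)\to 0 .\qedhere
\]
\end{proof}

\begin{definition}[\cite{LBone,LBqurves}]
The \emph{one-quiver} $Q_1(A)$ has vertex set $\Sigma_A$ and $\delta_{\alpha\beta}-\chi_A(\alpha,\beta)$ arrows from $\alpha$ to $\beta$. Its dimension vector $\alpha_1(A)$ takes the value $|\alpha|$ at the vertex $\alpha$.
\end{definition}

The main theorem of \cite[\S 6]{LBqurves} states that, in characteristic zero, this pair determines the \'etale local structure of every $\rep_nA$. It leaves open whether the pair is a finite amount of data. The question was raised in \cite{LBone}, where finiteness of $\Sigma_A$ is imposed as Assumption~1. In \cite{LBqurves} infinite quivers are allowed, with the remark that no example of one is known. Finiteness has been checked for path algebras, hereditary orders over curves and virtually free groups, see \cite{LBone,LBqurves} and also \cite{Korthauer}. In each case one starts from an explicit list of the components.

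We will prove finiteness for all qurves in theorem~\ref{finite}, and deduce the strengthened form of Le Bruyn's theorem in theorem~\ref{main}. Projectivity of $\Omega^1A$ enters the finiteness proof twice. It shows that a component splits as soon as one of its modules imitates a smaller module in bounded degree (section~3). It also shows that what happens in bounded degree and bounded size already happens in finitely many components (section~4). For the second point we need the analogue of a standard commutative device, that of trivializing the cotangent bundle by passing to a vector bundle.

\begin{lemma}\label{free}
For every qurve $A$ there is a qurve $A'$ with $\comp(A')\simeq\comp(A)$ such that $\Omega^1A'$ is a free bimodule of finite rank.
\end{lemma}

\begin{proof}
Choose $P$ such that $\Omega^1A\oplus P$ is free of finite rank. The tensor algebra $A'=T_A(P)$ is finitely generated. For every $A'$-bimodule $N$ the sequence
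\[
0\to\Hom_{A\text{-}A}(P,N)\to\Der(A',N)\to\Der(A,N)\to 0
\]
is exact. To see surjectivity, view a derivation $A\to N$ as an algebra map from $A$ to the trivial square zero extension $A'\ltimes N$. The inclusion $P\to A'$ lifts to an $A$-bimodule map $P\to A'\ltimes N$ because $P$ is projective, and this extends the derivation to $A'$. All three terms are representable functors of $N$, so Yoneda's lemma gives
\[
\Omega^1A'\simeq A'\otimes_A(\Omega^1A\oplus P)\otimes_AA' ,
\]
which is free. The restriction map $\rep_nA'\to\rep_nA$ is the vector bundle with fibres $\Hom_{A\text{-}A}(P,\End M)$. Hence it is bijective on components, and it respects direct sums.
\end{proof}

\section{Compressions}

This section contains only linear algebra. Fix a vector space $L$ of finite dimension $\lambda\geq1$. A \emph{tuple} is a linear map $\rho:L\to\End V$ with $V$ finite dimensional, and its \emph{size} is $\dim V$.

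\begin{definition}
A tuple $\sigma:L\to\End V'$ is a \emph{compression} of $\rho$, written $\sigma\preceq\rho$, if there are linear maps $v:V'\to V$ and $\phi:V\to V'$ with
\[
\sigma(a)=\phi\,\rho(a)\,v\qquad\text{for all }a\in L .
\]
For a subspace $U\subset L$ put $I_U(\rho)=\sum_{a\in U}\rho(a)V$ and $K_U(\rho)=\bigcap_{a\in U}\ker\rho(a)$. The \emph{width} of $\rho$ along $U$ is
\[
w_U(\rho)=\dim I_U(\rho)+\codim K_U(\rho) .
\]
\end{definition}

The relation $\preceq$ is transitive. It is restriction of tensors with one factor kept fixed. Over a finite field, restriction of tensors is a well-quasi-order by Blatter, Draisma and Rupniewski \cite{BDR}. Over $\ell$ the relation $\preceq$ is not, as the pairs of scalars $(1,t)$ are mutually incomparable. Section~4 will make up for this.

The width is lower semicontinuous in $(U,\rho)$ and increases with $U$. Moreover
\begin{equation}\label{subadd}
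w_{U+U'}(\rho)\leq w_U(\rho)+w_{U'}(\rho)\qquad\text{and}\qquad w_{\ell a}(\rho)=2\rk\rho(a) .
\end{equation}

\begin{lemma}\label{width}
If $\sigma\preceq\rho$, then $w_U(\sigma)\leq w_U(\rho)$. If equality holds, then $\rho|U\preceq\sigma|U$.
\end{lemma}

\begin{proof}
We have $I_U(\sigma)\subset\phi(I_U(\rho))$ and $K_U(\sigma)\supset v^{-1}(K_U(\rho))$, which gives the inequality. In case of equality, $\phi$ is injective on $I_U(\rho)$ and $v$ maps $V'$ onto $V/K_U(\rho)$. Choose $\phi':V'\to V$ with $\phi'\phi=1$ on $I_U(\rho)$, and $v':V\to V'$ with $vv'\equiv1$ modulo $K_U(\rho)$. Then $\phi'\sigma(a)v'=\rho(a)$ for $a\in U$.
\end{proof}

\begin{lemma}\label{witness}
For every $r\geq1$ there is an $s$ such that each tuple $\rho$ has a compression $c$ of size $s$ with
\[
w_U(c)\geq\min(w_U(\rho),r)\qquad\text{for all subspaces }U\subset L .
\]
\end{lemma}

\begin{proof}
Call a compression $c$ of $\rho$ \emph{good at $U$} if this inequality holds. For a given $U$ there is a compression of size $r$ which is good at $U$. Indeed, write $\min(w_U(\rho),r)=p+q$ with $p\leq\dim I_U(\rho)$ and $q\leq\codim K_U(\rho)$. Take $p$ independent vectors $\rho(a_i)y_i$ with $a_i\in U$, and $p$ functionals $f_i$ dual to them. Take $q$ independent functionals $f'_j\circ\rho(a'_j)$ with $a'_j\in U$, and $q$ vectors $y'_j$ dual to them. Let $v$ have columns $y_i,y'_j$ and let $\phi$ have rows $f_i,f'_j$, padded with zeros. So the pairs $(v,\phi)$ of size $r$ which are good at $U$ form a dense open subset of an affine space.

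Let $c$ be any compression of $\rho$. The subspaces at which $c$ is not good form a constructible subset $Y$ of the union of the Grassmannians of $L$. Write $Y$ as a finite union of irreducible locally closed sets $Y_i$ on which $w_U(\rho)$ is constant, and pick a point in each. Some compression $c'$ of size $r$ is good at all these points. By semicontinuity it is good on a dense open subset of every $Y_i$. Juxtaposing the columns and the rows which define $c$ and $c'$, we get $c''\preceq\rho$ with $c,c'\preceq c''$. By lemma~\ref{width}, the locus where $c''$ is not good is empty or has smaller dimension than $Y$.

Start from the compression of size zero. After $g+1$ steps, where $g$ is the largest dimension of a Grassmannian of $L$, this locus is empty. Thus $s=(g+1)r$ will do.
\end{proof}

Tuples in which every non-zero linear combination has high rank specialize to all small tuples. This principle, and the separation into a low rank and a high rank part which we use later, occur in the work of Draisma and Eggermont \cite[\S 8]{DE}. We need a relative version. Its first step is the classical lemma on locally dependent operators \cite{Amitsur,BS}.

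\begin{lemma}\label{highrank}
Let $\sigma$ be a tuple of size at most $n$, and suppose that $\sigma|U\preceq\rho|U$. If
\[
\rk\rho(a)\geq w_U(\rho)+2n\lambda\qquad\text{for all }a\in L\setminus U ,
\]
then $\sigma\preceq\rho$.
\end{lemma}

\begin{proof}
First, let $L'\to\Hom(K,W)$ be linear, with $\dim L'\leq\lambda$, such that every non-zero $a\in L'$ acts with rank at least $\lambda$. We claim that $a\mapsto ay$ is injective for some $y\in K$. Take $y$ with $\dim L'y$ maximal, let $b_1y,\dots,b_py$ be a basis of $L'y$, and suppose that $ay=0$ with $a\neq0$. Then $p<\lambda$, so $ay'\notin L'y$ for some $y'$. For general $t\in\ell$ the vectors $b_i(y+ty')$ and $a(y+ty')=t\,ay'$ are independent, contradicting maximality.

We may assume that $\sigma$ acts on $\ell^n$, with basis $e_1,\dots,e_n$. Write $\sigma(a)=\phi_0\rho(a)v_0$ for $a\in U$, and $L=U\oplus L'$. Let $W_0\subset V$ be spanned by the $\rho(a)v_0e_i$ with $a\in L$. We choose $y_1,\dots,y_n\in K_U(\rho)$ successively such that
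\[
L'\to V/W_{i-1},\qquad a\mapsto\rho(a)y_i
\]
is injective, and put $W_i=W_{i-1}\oplus\rho(L')y_i$. This is possible by the claim. Indeed, $\dim W_{i-1}\leq(2n-1)\lambda$ and $\codim K_U(\rho)\leq w_U(\rho)$, so every non-zero $a\in L'$ induces a map $K_U(\rho)\to V/W_{i-1}$ of rank at least $\lambda$.

Put $ve_i=v_0e_i+y_i$. There is a linear map $\phi:V\to\ell^n$ which equals $\phi_0$ on $W_0$ and satisfies
\[
\phi(\rho(a)y_i)=\sigma(a)e_i-\phi_0\rho(a)v_0e_i\qquad\text{for all }a\in L'\text{ and all }i .
\]
Then $\phi\rho(a)v=\sigma(a)$. For $a\in L'$ this holds by construction, and for $a\in U$ it holds because $\rho(a)y_i=0$.
\end{proof}

\section{Splitting off a module}

If $L\subset A$ is a finite dimensional subspace, a module $M$ gives the tuple $M|L:a\mapsto a_M$. When $S|L\preceq M|L$, the module $M$ may very well be simple and larger than $S$. We will nevertheless move $M$ along an affine line to a module containing $S$. The direction of this line is supplied by a connection on $\Omega^1A$, in the sense of Cuntz and Quillen \cite{CQ}.

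\begin{proposition}\label{split}
Every qurve $A$ has a finite dimensional subspace $L$ with the following property. If $S$ and $M$ are modules with $S|L\preceq M|L$, then $[M]=[S]+\gamma$ for some $\gamma\in\comp(A)$.
\end{proposition}

\begin{proof}
Write $A=F/I$ with $F=\ell\langle X_1,\dots,X_m\rangle$, and let $x_i$ be the image of $X_i$. The map $F/I^2\to A$ has an algebra section, say $x_i\mapsto X_i-f_i$ with $f_i\in I$. Any $f\in I$ then satisfies $f(X_1-f_1,\dots,X_m-f_m)\in I^2$, and therefore
\begin{equation}\label{relations}
I=(f_1,\dots,f_m)+I^2 .
\end{equation}
Give $\Omega^1A\otimes A$ the outer bimodule structure. The multiplication map $\Omega^1A\otimes A\to\Omega^1A$ has a bimodule section. Composing it with $d$ we obtain a derivation $D:A\to\Omega^1A\otimes A$ with
\[
D(x_i)=\sum_j\eta_{ij}\otimes b_{ij}\qquad\text{and}\qquad\sum_j\eta_{ij}b_{ij}=dx_i .
\]
Let $A_e$ be the span of the words of length at most $e$ in the $x_i$, including $1$. Choose $e$ such that $\deg f_i\leq e$, $b_{ij}\in A_e$ and $\eta_{ij}\in A_e\otimes A$ for all $i,j$. We take $L=A_{3e}$.

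Suppose that $v:S\to M$ and $\phi:M\to S$ satisfy $\phi\,a_Mv=a_S$ for all $a\in L$. In particular $\phi v=1$. The rule $\eta\otimes b\mapsto\eta[v]\,\phi\,b_M$ is a bimodule map $\Omega^1A\otimes A\to\End M$. Its composite with $D$ is a derivation $\xi:A\to\End M$ with
\[
\xi(x_i)=\sum_j\eta_{ij}[v]\,\phi\,(b_{ij})_M .
\]
As $b_{ij}\in L$, we have
\begin{equation}\label{first}
\xi(x_i)\,v=\sum_j\eta_{ij}[v]\,(b_{ij})_S=(dx_i)[v]=(x_i)_M\,v-v\,(x_i)_S .
\end{equation}
Next, let $b,u\in A_e$ and let $\eta=\sum a'\otimes a''\in\Omega^1A$ with all $a'\in A_e$. Then
\[
\phi\,(bu)_M\,\eta[v]=\sum\phi\,(bua')_M\,v\,a''_S=\Big(bu\sum a'a''\Big)_S=0 .
\]
It follows that
\begin{equation}\label{second}
\xi(x_i)\,u_M\,\xi(x_k)=0\qquad\text{for all }u\in A_e\text{ and all }i,k .
\end{equation}

Consider the algebra map
\[
\rho_t:F\to(\End M)[t],\qquad X_i\mapsto(x_i)_M-t\,\xi(x_i) .
\]
If we expand $\rho_t$ on a word of length at most $e$, all terms with two or more factors $\xi(x_i)$ vanish by (\ref{second}). So if $f\in F$ has degree at most $e$ and image $\bar f\in A$, then $\rho_t(f)=\bar f_M-t\,\xi(\bar f)$. In particular $\rho_t(f_i)=0$, and (\ref{relations}) gives $\rho_t(I)=\rho_t(I^2)$. All elements of $\rho_t(I)$ are divisible by $t$, hence by every power of $t$, hence $\rho_t(I)=0$.

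Thus $\rho_t$ is a family of $A$-modules over the affine line, with $\rho_0=M$. By (\ref{first}) we have $\rho_1(x_i)v=v(x_i)_S$, so $v$ embeds $S$ as a submodule of $\rho_1$. Now apply (\ref{additive}).
\end{proof}

\section{A Noetherian property}

Fix a finite dimensional subspace $L\subset A$ and a size $s$. For $\alpha\in\comp(A)$ put
\[
Z(\alpha)=\{\,c:L\to M_s(\ell)\ \mid\ c\preceq M|L\text{ for some }M\in\rep_\alpha A\,\} .
\]
These are constructible subsets of one affine space. An arbitrary family of constructible sets need not have a finite subfamily with the same union, but these sets do.

\begin{proposition}\label{noether}
Let $A$ be a qurve such that $\Omega^1A$ is free. Every subset $\Gamma\subset\comp(A)$ contains a finite subset $\Gamma_0$ such that
\[
\bigcup_{\alpha\in\Gamma}Z(\alpha)=\bigcup_{\alpha\in\Gamma_0}Z(\alpha) .
\]
\end{proposition}

\begin{proof}
Let $\omega_i=\sum_jb_{ij}\otimes c_{ij}$, for $1\leq i\leq q$, be a basis of $\Omega^1A$. Choose finite dimensional subspaces $L\subset L_1\subset L_2$ of $A$ such that
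\begin{equation}\label{dL}
dL\subset\sum_iA\,\omega_i\,L_1\qquad\text{and}\qquad c_{ij}L_1\subset L_2\quad\text{for all }i,j .
\end{equation}
Put $H_1=L_1\otimes\ell^s\subset H_2=L_2\otimes\ell^s$. A \emph{pointed module} is a pair $(M,v)$ with $[M]\in\Gamma$ and $v:\ell^s\to M$ linear. It defines
\[
h_M:H_2\to M,\qquad a\otimes z\mapsto a_Mv(z) .
\]
Its \emph{type} is the pair $(p_1,p_2)$ of ranks of $h_M$ on $H_1$ and on $H_2$. There are finitely many types, so it suffices to deal with one of them. The kernels $\ker h_M$ are then points of the Grassmannian $G$ of subspaces of codimension $p_2$ in $H_2$.

\medskip\noindent
\emph{Claim. For each pointed module $(M,v)$ of this type there is an open neighbourhood $O\subset G$ of $\ker h_M$ with the following property. If $(N,u)$ has the same type and $\ker h_N\in O$, then for every linear map $\psi:N\to\ell^s$ the tuple $a\mapsto\psi\,a_Nu$ lies in $Z([M])$.}
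\medskip

Every subset of $G$ is quasi-compact. So finitely many of these neighbourhoods contain the kernels of all pointed modules of the given type, and the proposition follows from the claim.

To prove the claim, identify $M$ with a point $\rho_0:A\to M_n(\ell)$ of $X=\rep_{[M]}A$. Let $E\subset H_1$ be a complement to $H_1\cap\ker h_M$, so that $\dim E=p_1$. Let $R$ be the smooth variety of linear maps $H_2\to\ell^n$ of rank $p_2$. Define
\[
\Phi:X\times R\to\Hom(E,\ell^n)^q,\qquad\Phi(\rho,h)_i(y)=\sum_j\rho(b_{ij})\,h(c_{ij}y) .
\]
As $\sum_jb_{ij}c_{ij}=0$, we have $\Phi(\rho_0,h_M)=0$. The derivative of $\Phi$ at this point, along a tangent vector $\xi\in\Der(A,\End M)$ to $X$, has components
\[
y\mapsto\sum_j\xi(b_{ij})\,\rho_0(c_{ij})\,h_M(y)=\tilde\xi(\omega_i)\,h_M(y) .
\]
The operators $\tilde\xi(\omega_i)$ can be prescribed at will because the $\omega_i$ form a basis, and $h_M$ is injective on $E$. So this partial derivative is surjective. Consequently the morphism of smooth varieties
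\[
X\times R\to\Hom(E,\ell^n)^q\times R,\qquad(\rho,h)\mapsto(\Phi(\rho,h),h)
\]
is smooth at $(\rho_0,h_M)$, and its image contains a neighbourhood of $(0,h_M)$. Hence $h_M$ has an open neighbourhood $R_0\subset R$ such that every $h\in R_0$ is injective on $E$ and satisfies $\Phi(\rho,h)=0$ for some $\rho\in X$. The map $R\to G$ sending $h$ to $\ker h$ is a locally trivial fibration, so it is open. Let $O$ be the image of $R_0$.

Now let $(N,u)$ have type $(p_1,p_2)$, with $\ker h_N=\ker h$ for some $h\in R_0$. Choose $\rho\in X$ with $\Phi(\rho,h)=0$, and view $\ell^n$ as a module via $\rho$. Since the kernels agree, there are linear maps $T:N\to\ell^n$ and $T':\ell^n\to N$ with $Th_N=h$ and $T'h=h_N$. For $y\in E$ we get
\[
\omega_i[T]\,h_N(y)=\sum_j\rho(b_{ij})\,T\,h_N(c_{ij}y)=\Phi(\rho,h)_i(y)=0 .
\]
The map $h_N$ is injective on $E$ and has rank $p_1=\dim E$ on $H_1$, so $h_N(E)=h_N(H_1)$. Therefore $\omega_i[T]\,b_N\,u=0$ for all $b\in L_1$. By (\ref{dL}) it follows that $(da)[T]\,u=0$, that is,
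\[
\rho(a)\,Tu=T\,a_Nu\qquad\text{for all }a\in L .
\]
Finally, $T'T$ is the identity on $h_N(H_2)$, which contains the image of $a_Nu$. Thus $\psi\,a_Nu=(\psi T')\,\rho(a)\,(Tu)$ for all $a\in L$, and this tuple belongs to $Z([M])$.
\end{proof}

\section{The one-quiver is finite}

\begin{theorem}\label{finite}
For every qurve $A$ the semigroup $\comp(A)$ is finitely generated. Equivalently, $Q_1(A)$ is a finite quiver.
\end{theorem}

\begin{proof}
By lemma~\ref{free} we may assume that $\Omega^1A$ is free. Suppose that $\Sigma_A$ is infinite. Let $L$ be as in proposition~\ref{split} and put $\lambda=\dim L$. For $0\leq d\leq\lambda$ define
\[
w_d(M)=\min_{U\subset L,\ \dim U=d}w_U(M|L)\qquad\text{and}\qquad w_d(\alpha)=\max_{M\in\rep_\alpha A}w_d(M) ,
\]
and set $w_{\lambda+1}=\infty$. Because Grassmannians are complete, $w_d(M)$ is lower semicontinuous in $M$. So it equals $w_d(\alpha)$ on a dense open subset of $\rep_\alpha A$.

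Let $d\leq\lambda$ be maximal such that $w_d$ is bounded on some infinite subset of $\Sigma_A$. Such a $d$ exists since $w_0=0$. Choose an infinite set $\Gamma\subset\Sigma_A$ on which $w_d$ has a constant value $r$. Let $s$ be the size which lemma~\ref{witness} provides for $r+1$. Let $\Gamma_0\subset\Gamma$ be the finite set which proposition~\ref{noether} provides for $L$ and $s$, and put $n=\max_{\beta\in\Gamma_0}|\beta|\geq1$.

By maximality of $d$ there is an $\alpha\in\Gamma\setminus\Gamma_0$ with $w_{d+1}(\alpha)\geq3r+4n\lambda$. A general $M\in\rep_\alpha A$ has $w_d(M)=r$ and $w_{d+1}(M)\geq3r+4n\lambda$. Fix such an $M$, and a subspace $U\subset L$ of dimension $d$ with $w_U(M|L)=r$. Applying (\ref{subadd}) to $U+\ell a$ we find
\begin{equation}\label{large}
\rk a_M\geq r+2n\lambda\qquad\text{for all }a\in L\setminus U .
\end{equation}
By lemmas~\ref{witness} and~\ref{width} there is a compression $c\preceq M|L$ of size $s$ such that
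\begin{equation}\label{detect}
w_U(c)=r\qquad\text{and}\qquad w_{\ell a}(c)>r\quad\text{for all }a\in L\setminus U .
\end{equation}

As $c\in Z(\alpha)$, there are $\beta\in\Gamma_0$ and $S\in\rep_\beta A$ with $c\preceq S|L$. Since $w_d(\beta)=r$, some subspace $U'$ of dimension $d$ satisfies $w_{U'}(S|L)\leq r$. Then $w_{\ell a}(c)\leq r$ for all $a\in U'$, so (\ref{detect}) gives $U'\subset U$, and hence $U'=U$. We now have
\[
r=w_U(c)\leq w_U(S|L)\leq r ,
\]
and the equality case of lemma~\ref{width} yields $S|U\preceq c|U\preceq M|U$.

In view of (\ref{large}) and $\dim S\leq n$, lemma~\ref{highrank} improves this to $S|L\preceq M|L$. By proposition~\ref{split}, $\alpha=\beta+\gamma$ for some $\gamma$. Here $\beta\neq0$, and $\gamma\neq0$ because $\alpha\notin\Gamma_0$. This contradicts $\alpha\in\Sigma_A$.
\end{proof}

The argument gives no explicit bound on the size of $\Sigma_A$. It does use formal smoothness of $A$ itself, and smoothness of the representation schemes would not be enough.

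\begin{example}
In characteristic zero the enveloping algebra $U(\mathfrak{sl}_2)$ is finitely presented and its modules have no non-split extensions. So every $\rep_nU(\mathfrak{sl}_2)$ is a finite disjoint union of open orbits and is smooth. Yet the component semigroup is free on infinitely many generators, one in each positive dimension.
\end{example}

Call a module $S$ \emph{rigid} if $\Ext^1_A(S,S)=0$.

\begin{proposition}
Let $A$ be a qurve with $\alpha_1(A)=(n_1,\dots,n_k)$.
\begin{enumerate}
\item Up to isomorphism, $A$ has at most $k$ rigid simple modules.
\item If $c_n$ is the number of components of $\rep_nA$, then $\prod_i(1-t^{n_i})\cdot\sum_nc_nt^n$ is a polynomial. In particular, $c_n$ is a quasi-polynomial in $n$ for large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The orbit of a simple module is closed, and that of a rigid module is open. So the orbit of a rigid simple module is a whole component, and its label lies in $\Sigma_A$. For (2), the series $\sum c_nt^n$ is the Hilbert series of the commutative graded algebra $\ell[\comp(A)]$, which is generated by elements of degrees $n_1,\dots,n_k$.
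\end{proof}

\section{Local structure in any characteristic}

Let $\Sigma_A=\{\beta_1,\dots,\beta_k\}$, choose modules $T_i\in\rep_{\beta_i}A$, and let $\m$ be the annihilator of $T_1\oplus\dots\oplus T_k$. The $T_i$ are simple and pairwise non-isomorphic, so $\bar A=A/\m=\prod_i\End T_i$. Write $Q=Q_1(A)$ and consider the graded tensor algebra
\[
B=T_{\bar A}\Big(\bigoplus_{\text{arrows }i\to j\text{ of }Q}\Hom(T_i,T_j)\Big) .
\]
This is the algebra $B(Q_1(A),\alpha_1(A))$ of \cite{LBqurves}, which was defined there only when $Q_1(A)$ is finite. By theorem~\ref{finite} it exists for every qurve. It is a qurve Morita equivalent to $\ell Q$, we have $\comp(B)=\N^k$, and $\chi_B$ is the Euler form $\chi_Q$ of the quiver. The map
\[
\pi:\N^k\to\comp(A),\qquad\epsilon\mapsto\sum_i\epsilon(i)\beta_i
\]
is surjective and preserves total dimension. By lemma~\ref{euler} and the definition of $Q$,
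\begin{equation}\label{forms}
\chi_A(\pi(\epsilon),\pi(\epsilon'))=\chi_Q(\epsilon,\epsilon') .
\end{equation}

We first recall a case of the formal tubular neighbourhood theorem \cite[\S 6]{CQ}. Its use in comparing $A$ with $B$ was proposed in \cite{LBqurves}. Let $B_+$ be the ideal of $B$ spanned by the elements of positive degree.

\begin{lemma}\label{tube}
There are compatible isomorphisms $A/\m^p\simeq B/B_+^p$ for all $p\geq1$, starting with the identity of $\bar A$.
\end{lemma}

\begin{proof}
All these quotients are finite dimensional because $A$ and $B$ are finitely generated. By Wedderburn's principal theorem $A/\m^2=\bar A\oplus\m/\m^2$. The multiplicity of the simple bimodule $\Hom(T_i,T_j)$ in $\m/\m^2$ is $\dim\Ext^1_A(T_i,T_j)$, which is the number of arrows from $i$ to $j$. Hence $A/\m^2\simeq B/B_+^2$. The lifting property of $A$ extends this to compatible maps $A/\m^p\to B/B_+^p$, and these are onto because they are onto for $p=2$. The lifting property of $B$ gives surjections in the other direction, so the dimensions agree.
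\end{proof}

For $\epsilon\in\N^k$ let $M_\epsilon=\bigoplus_iT_i^{\oplus\epsilon(i)}$, a module of some dimension $n$ over both $A$ and $B$. Let $R_\epsilon$ be the completed local ring of $\rep_nA$ at $M_\epsilon$. It is a domain containing the coordinate ring of $\rep_{\pi(\epsilon)}A$.

\begin{proposition}\label{simples}
The component $\rep_{\pi(\epsilon)}A$ contains a simple module if and only if $Q$ has a simple representation of dimension vector $\epsilon$.
\end{proposition}

\begin{proof}
A deformation $A\to M_n(C)$ of $M_\epsilon$ over a finite dimensional commutative local algebra $C$ kills a power of $\m$, and likewise for $B$ and $B_+$. By lemma~\ref{tube}, $R_\epsilon$ is therefore also the completed local ring of $\rep_nB$ at $M_\epsilon$. Moreover, the universal representations $A\to M_n(R_\epsilon)$ and $B\to M_n(R_\epsilon)$ have the same image modulo each power of the maximal ideal of $R_\epsilon$. By Krull's intersection theorem their images span the same $R_\epsilon$-submodule of $M_n(R_\epsilon)$. By Burnside's theorem, each of the components $\rep_{\pi(\epsilon)}A$ and $\rep_\epsilon B$ contains a simple module exactly when $n>0$ and this submodule has rank $n^2$.
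\end{proof}

The dimension vectors of simple quiver representations were determined by Le Bruyn and Procesi \cite{LBP}; for positive characteristic see Domokos and Zubkov \cite{DZ}.

\begin{definition}
Let $M=S_1^{\oplus e_1}\oplus\dots\oplus S_l^{\oplus e_l}$ with pairwise non-isomorphic simple modules $S_i$. Its \emph{local quiver} $Q_M$ has vertices $1,\dots,l$ and $\dim\Ext^1_A(S_i,S_j)$ arrows from $i$ to $j$, and $\alpha_M=(e_1,\dots,e_l)$.

Two pointed $GL_n$-varieties are \emph{\'etale equivalent} if a third one maps to both by equivariant \'etale maps which preserve the base points and induce isomorphisms on their orbits.
\end{definition}

Fibre products show that this is an equivalence relation. In characteristic zero the next result is deduced from Luna's slice theorem in \cite{LBnagatn}. Slices in positive characteristic were studied by Bardsley and Richardson \cite{BR} and applied to quivers in \cite{DZ}. What one needs is an invariant complement to the orbit, and here it can be written down.

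\begin{proposition}\label{slice}
Let $M$ be semi-simple of dimension $n$, with stabilizer $H=\prod_iGL_{e_i}$ in $GL_n$. Then $(\rep_nA,M)$ is \'etale equivalent to $(GL_n\times^H\rep_{\alpha_M}Q_M,[1,0])$.
\end{proposition}

\begin{proof}
Using $m$ generators of $A$, embed $\rep_nA$ in
\[
W=(\End M)^m=\bigoplus_{i,j}\Hom(S_i,S_j)^m\otimes\Hom(\ell^{e_i},\ell^{e_j}) ,
\]
where $H$ acts on the second tensor factors. Both $\Der(A,\End M)$ and its subspace $J$ of inner derivations are obtained by replacing each first factor by a subspace. Choosing complements in the first factors, we get $H$-stable decompositions
\[
W=J\oplus N\oplus C,\qquad\Der(A,\End M)=J\oplus N ,
\]
and $N\simeq\Ext^1_A(M,M)\simeq\rep_{\alpha_M}Q_M$ as $H$-modules.

The affine subspace $M+(N\oplus C)$ meets $\rep_nA$ transversally at $M$. So the scheme theoretic intersection $Y$ is $H$-stable and smooth at $M$, with tangent space $N$. The projection $Y\to N$ sending $M$ to $0$ is $H$-equivariant and \'etale at $M$. The Lie algebra of $H$ is $\End_A(M)$, which is the kernel of the tangent map $\mathfrak{gl}_n\to J$ of the action. It follows that both maps
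\[
\rep_nA\longleftarrow GL_n\times^HY\longrightarrow GL_n\times^HN
\]
are bijective on tangent spaces at the smooth point $[1,M]$ and induce isomorphisms on its orbit. Restrict them to the invariant open set where both are \'etale.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a qurve over an algebraically closed field of any characteristic. Then $Q=Q_1(A)$ is finite, and the following hold.
\begin{enumerate}
\item The classes of the simple $A$-modules are the $\pi(\epsilon)$, where $\epsilon$ is the dimension vector of a simple representation of $Q$.
\item Let $M=S_1^{\oplus e_1}\oplus\dots\oplus S_l^{\oplus e_l}$ be semi-simple, and choose any $\epsilon_i$ with $\pi(\epsilon_i)=[S_i]$. Then $Q_M$ has $\delta_{ij}-\chi_Q(\epsilon_i,\epsilon_j)$ arrows from $i$ to $j$.
\item For every $n$ and every semi-simple $M\in\rep_nA$ there is a semi-simple $M'\in\rep_nB$ such that $(\rep_nA,M)$ and $(\rep_nB,M')$ are \'etale equivalent. The same holds with $A$ and $B$ interchanged.
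\end{enumerate}
\end{theorem}

\begin{proof}
Finiteness is theorem~\ref{finite}, (1) is proposition~\ref{simples}, and (2) follows from (\ref{forms}) and Schur's lemma.

For (3), each $\rep_{\epsilon_i}B$ contains a simple module $S'_i$ by proposition~\ref{simples}. The $S'_i$ can be chosen pairwise non-isomorphic. Indeed, if $\epsilon_i=\epsilon_j$ with $i\neq j$, then
\[
\chi_B(\epsilon_i,\epsilon_i)=\chi_A([S_i],[S_j])\leq0 .
\]
By lemma~\ref{euler} the open set of simple modules in $\rep_{\epsilon_i}B$ then has dimension at least $(\dim S_i)^2$, so it contains infinitely many orbits. Put $M'=\bigoplus_i(S'_i)^{\oplus e_i}$. By (\ref{forms}) it has the same local quiver setting as $M$. As $\dim S'_i=\dim S_i$, the two embeddings of $\prod_iGL_{e_i}$ in $GL_n$ are conjugate. Now apply proposition~\ref{slice} to $A$ and to $B$.

Conversely, given $M'$ with simple summands of classes $\epsilon_i$, the same argument provides pairwise non-isomorphic simple $A$-modules of classes $\pi(\epsilon_i)$, and one concludes as before.
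\end{proof}

Every finite quiver with a positive dimension vector is the one-quiver setting of the corresponding algebra $B$. So finiteness is the only restriction on the one-quiver setting of a qurve.

Finiteness also has a ring theoretic consequence. An algebra is \emph{residually finite dimensional} if no non-zero element acts as zero on all its finite dimensional modules.

\begin{theorem}
For a qurve $A$, the ideal $\bigcap_p\m^p$ is the intersection of the annihilators of all finite dimensional modules. If $A$ is residually finite dimensional, there is an embedding
\[
A\hookrightarrow M_N(\ell\langle\!\langle y_1,\dots,y_t\rangle\!\rangle) ,
\]
where $N=\sum_i|\beta_i|$ and $t$ is the number of arrows of $Q_1(A)$.
\end{theorem}

\begin{proof}
An element of $\bigcap_p\m^p$ maps to zero in every $M_n(R_\epsilon)$, so it acts as zero on all modules in $\rep_{\pi(\epsilon)}A$. As $\pi$ is onto, it acts as zero on all modules. The converse holds because each $A/\m^p$ is finite dimensional.

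By lemma~\ref{tube}, a residually finite dimensional $A$ therefore embeds in the completion $\hat B$ of $B$ at $B_+$. Map $\bar A$ block diagonally into $\End(\bigoplus_iT_i)=M_N(\ell)$, and send an element $f$ of the summand $\Hom(T_i,T_j)$ indexed by the arrow $a$ to $fy_a$. The algebra $B$ is the direct sum of one copy of $\Hom(T_i,T_j)$ for each path from $i$ to $j$, and distinct paths of positive length give distinct monomials. So this defines an embedding of $\hat B$ in $M_N(\ell\langle\!\langle y_1,\dots,y_t\rangle\!\rangle)$.
\end{proof}

\section*{Appendix : One splitting field}

Now let $\ell$ be any field, with algebraic closure $\overline\ell$. Qurves over $\ell$ are defined as before, and if $A$ is one, then $A\otimes\overline\ell$ is a qurve over $\overline\ell$. Let $\pi_0(n)$ be the largest \'etale subalgebra of $\ell[\rep_nA]$. The direct sum maps make $\coco(A)=\bigoplus_n\pi_0(n)$ into the \emph{component coalgebra} of \cite[Appendix]{LBqurves}. Each $\pi_0(n)$ is split by a finite Galois extension of $\ell$, which could a priori grow with $n$.

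\begin{proposition}
For every qurve $A$ over $\ell$ there is one finite Galois extension $\ell'/\ell$ such that, for all $n$, every connected component of $\rep_n(A\otimes\ell')$ is geometrically connected. The graded dual of $\coco(A)$ is a finitely generated commutative $\ell$-algebra.
\end{proposition}

\begin{proof}
The absolute Galois group of $\ell$ acts on $\comp(A\otimes\overline\ell)$ with open stabilizers. It acts by semigroup automorphisms because the direct sum maps are defined over $\ell$. Hence it permutes $\Sigma_{A\otimes\overline\ell}$, which is finite by theorem~\ref{finite}. The kernel of this permutation action is an open normal subgroup acting trivially on the whole semigroup, and we take $\ell'$ to be its fixed field. After extending scalars to $\ell'$, the graded dual of $\coco(A)$ becomes the semigroup algebra $\ell'[\comp(A\otimes\overline\ell)]$. This algebra is commutative and finitely generated, and both properties descend to $\ell$.
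\end{proof}

\begin{thebibliography}{99}

\bibitem{Amitsur} S. A. Amitsur, \emph{Generalized polynomial identities and pivotal monomials}, Trans. Amer. Math. Soc. \textbf{114} (1965) 210--226.

\bibitem{BR} P. Bardsley and R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. \textbf{51} (1985) 295--317.

\bibitem{BDR} A. Blatter, J. Draisma and F. Rupniewski, \emph{A tensor restriction theorem over finite fields}, arXiv:2211.12319.

\bibitem{BS} M. Bre\v{s}ar and P. \v{S}emrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. \textbf{351} (1999) 1257--1275.

\bibitem{CQ} J. Cuntz and D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995) 251--289.

\bibitem{DZ} M. Domokos and A. N. Zubkov, \emph{Semisimple representations of quivers in characteristic $p$}, Algebr. Represent. Theory \textbf{5} (2002) 305--317.

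\bibitem{DE} J. Draisma and R. H. Eggermont, \emph{Pl\"ucker varieties and higher secants of Sato's Grassmannian}, arXiv:1402.1667.

\bibitem{Korthauer} F. Korthauer, \emph{Arithmetic representation growth of virtually free groups}, arXiv:2201.12319.

\bibitem{LBnagatn} L. Le Bruyn, \emph{noncommutative geometry@n}, arXiv:math/9904171.

\bibitem{LBone} L. Le Bruyn, \emph{One quiver to rule them all}, arXiv:math/0304196.

\bibitem{LBqurves} L. Le Bruyn, \emph{Qurves and quivers}, arXiv:math/0406618.

\bibitem{LBP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990) 585--598.

\bibitem{Morrison} K. Morrison, \emph{The connected component group of an algebra}, Lecture Notes in Math. \textbf{903}, Springer, 257--262.

\end{thebibliography}

\end{document}
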